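\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{{\sc Lemma}}[section]
\newtheorem{corollary}[lemma]{{\sc Corollary}}
\newtheorem{proposition}[lemma]{{\sc Proposition}}
\newtheorem{theorem}[lemma]{{\sc Theorem}}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{{\sc Remark}}
\numberwithin{equation}{section}

\def\Gg{{\mathfrak{g}}}
\def\BF{{\mathbb{F}}}
\def\BK{{\mathbb{K}}}
\def\BQ{{\mathbb{Q}}}
\def\BZ{{\mathbb{Z}}}
\def\CL{{\mathcal L}}
\def\CM{{\mathcal M}}
\def\e{{\mathbf e}}
\def\Bd{{\mathbf d}}
\def\tD{{\tilde{D}}}
\def\hM{{\widehat{M}}}
\def\hN{{\widehat{N}}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}

\title{Lowering operators and the Beilinson-Bernstein correspondence
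for quantized enveloping algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Tanisaki's Beilinson-Bernstein theorem for the
quantized flag manifold of Lunts-Rosenberg, including the statements for
singular weights. Using the center of the quantized enveloping algebra we
construct operators which lower the degree in the homogeneous coordinate
algebra. Two identities for these operators give the exactness and the
faithfulness of the global section functor, and they also determine the global
differential operators.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Let $\Gg$ be a complex semisimple Lie algebra. We write $\Lambda$ for its weight
lattice, $\Lambda^+$ for the set of dominant weights, and $\rho$ for the half
sum of the positive roots. The Beilinson-Bernstein correspondence \cite{BB}
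describes $\Gg$-modules with a given regular central character as twisted
$D$-modules on the flag manifold. A $q$-analogue was conjectured by
Lunts-Rosenberg \cite{LR}, and Tanisaki \cite{T} proved it after modifying the
ring of differential operators. The purpose of this paper is to give a simpler
proof of Tanisaki's results.

We first recall the statements. Let $U$ be the simply-connected quantized
enveloping algebra of $\Gg$ over $\BF=\BQ(q^{1/\ell_0})$, with $q$
transcendental. The homogeneous coordinate algebra of the quantized flag
manifold is $A=\bigoplus_{\mu\in\Lambda^+}A(\mu)$, where $A(\mu)$ is the
irreducible $U$-module of highest weight $\mu$ (see \S\ref{subsec:D}). Four
kinds of operators act on $A$: the left and right multiplications
$\ell_\varphi, r_\varphi$ by $\varphi\in A$, the action $\partial_u$ of
$u\in U$, and, for $\xi\in\Lambda$, the operator $\sigma_\xi$ which multiplies
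$A(\mu)$ by $q^{(\xi,\mu)}$. They generate a $\Lambda$-graded subalgebra $D$ of
$\End_\BF(A)$. We embed $A$ in $D$ by $\varphi\mapsto\ell_\varphi$.

An element $m$ of a graded left $A$-module is called \emph{torsion} if
$A(\nu)m=0$ for some $\nu\in\Lambda^+$. The category of quasi-coherent sheaves
on the quantized flag manifold is the quotient of the category
$\Mod_\Lambda(A)$ of graded left $A$-modules by the torsion modules. The
quotient functor $\omega^*$ has a right adjoint $\omega_*$, whose component of
degree zero is the global section functor $\Gamma$.

For $\lambda\in\Lambda$ let $\Mod_{\Lambda,\lambda}(D)$ consist of the graded
left $D$-modules $M$ such that $\sigma_\xi$ acts on $M(\mu)$ by
$q^{(\xi,\lambda+\mu)}$, and let $\CM_\lambda(D)$ be its quotient by the torsion
modules. An example of such a module is
\[
D_\lambda=D\Big/\sum_{\xi\in\Lambda}D\,(\sigma_\xi-q^{(\xi,\lambda)}).
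\]
Its component $D_\lambda(0)$ is a quotient algebra of $D(0)$, and $\Gamma$ gives
a functor
\[
\Gamma_\lambda:\CM_\lambda(D)\to\Mod(D_\lambda(0))
\]
(see \S\ref{subsec:Gamma}). As in \cite[\S4.3]{T}, let $J_\lambda$ be the ideal
of $U$ generated by the central elements which kill the Verma module of highest
weight $\lambda$. By a theorem of Joseph \cite{J:an} this is the whole
annihilator of the Verma module, so the statements below can be read with either
description of $J_\lambda$. Our proofs do not use Joseph's theorem.

The following are Theorem 0.6, Corollary 0.7 and Theorem 0.5 of \cite{T}.

\begin{theorem}[Tanisaki]
\label{thm:main}
Let $\lambda\in\Lambda$.
\begin{itemize}
\item[\rm(i)]
$\Gamma_\lambda$ is exact when $\lambda+\rho\in\Lambda^+$.
\item[\rm(ii)]
$\Gamma_\lambda$ kills no non-zero object when $\lambda\in\Lambda^+$.
\item[\rm(iii)]
The map $u\mapsto\partial_u$ induces an isomorphism
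$U/J_\lambda\to D_\lambda(0)$.
\item[\rm(iv)]
The natural map $D_\lambda(0)\to\Gamma_\lambda(\omega^*D_\lambda)$ is an
isomorphism when $\lambda+\rho\in\Lambda^+$.
\end{itemize}
\end{theorem}

\begin{corollary}[Tanisaki]
\label{cor:main}
If $\lambda\in\Lambda^+$, then
$\Gamma_\lambda:\CM_\lambda(D)\to\Mod(U/J_\lambda)$ is an equivalence of
categories.
\end{corollary}

\begin{theorem}[Tanisaki]
\label{thm:tilde}
Theorem \ref{thm:main} {\rm(ii)} remains true when $D$ is replaced by the ring
$\tD\supset D$ of $q$-differential operators of Lunts-Rosenberg.
\end{theorem}

The proof in \cite{T}, building on \cite{LR}, transfers the argument of
\cite{BB} to non-commutative geometry. It uses a covering by Ore localizations,
analogues of Serre's theorem and of the Borel-Weil theorem, and filtrations of
vector bundles. Part (iv) requires in addition a study of differential
operators on the big cell, Joseph's annihilator theorem, and Joseph's analogue
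of a theorem of Conze-Berline and Duflo. Backelin-Kremnizer \cite{BK} proved an
equivariant version for the ad-finite part of $U$. They use quantum Kempf
vanishing, and they obtain the global differential operators from the case
$q=1$ together with the structure theory of Joseph-Letzter. In \cite{BK2} they
replace this structure theory by a passage through roots of unity.

We need none of these tools. The model for our argument is the projective line.
There the partial derivatives on the plane satisfy
\[
\partial_xx+\partial_yy=E+2,\qquad x\partial_x+y\partial_y=E,
\]
where $E$ is the Euler operator. In general, let
$\varphi_1,\dots,\varphi_n$ be a weight basis of $A(\nu)$. In Proposition
\ref{prop:key} we construct operators $\delta_1,\dots,\delta_n$ of degree $-\nu$
on $A$ such that all products $\delta_j\varphi_k$ and $\varphi_k\delta_j$ lie in
$D(0)$, and such that $\sum_j\varphi_j\delta_j$ and a weighted sum of the
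$\delta_j\varphi_j$ are explicit functions of the degree. Each of (i), (ii) and
(iv) then takes a few lines. Part (iii) is proved separately by a Zariski
density argument. The results we quote are the textbook facts collected in
Section \ref{sec:QG}, the formalism of quotient categories, and the noetherian
property of $A$.

The ingredients have the following sources. The commutation formula
\eqref{eq:comm} is a form of \cite[Lemma 4.1]{T}, and the separation of central
characters at the start of the proof of Lemma \ref{lem:interpolation} is the one
used in \cite{BB}. For $q=1$, lowering operators arise as Gelfand-Graev Fourier
transforms of functions on the basic affine space, and the corresponding sum
$\sum_j\varphi_j\delta_j$ was computed by Bezrukavnikov-Braverman-Positselskii
\cite{BBP} (see also \cite{LS}). Slipper \cite[\S5.9]{Sl} uses an identity of
this kind to lift sections of $D$-modules on a classical quadric; our deduction
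of (i) is the same lifting argument. The view of localization as a Morita
equivalence between different twists is also well known (see \cite{BPW}).
Instead of Fourier transforms we use Kostant's characteristic polynomials
\cite{K} and the projection operators derived from them (see \cite{IWG}). To
reach singular weights we combine several characteristic polynomials in a
determinant, a device from the theory of complete intersections \cite{SS}. As
far as we know, this construction and its use for (iv) are new.

Throughout, $\otimes$ means $\otimes_\BF$, and we write
$\Delta(u)=\sum u_{(0)}\otimes u_{(1)}$ for the comultiplication. The words
``for large $\mu$'' mean ``for all $\mu$ in some translate $\xi+\Lambda^+$''.

\section{Quantum groups}
\label{sec:QG}

\subsection{Quantized enveloping algebras}

Let $\alpha_i$, $\varpi_i$, $s_i$ $(i\in I)$ be the simple roots, the
fundamental weights and the simple reflections. Let $W$ be the Weyl group, and
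put $Q^+=\sum_i\BZ_{\geqq0}\alpha_i$ and $w\circ\mu=w(\mu+\rho)-\rho$. We fix a
positive definite $W$-invariant form $(\,,\,):\Lambda\times\Lambda\to\BQ$ and an
integer $\ell_0>0$ such that $\ell_0(\Lambda,\Lambda)\subset\BZ$ and
$\ell_0(\alpha_i,\alpha_i)\in2\BZ$. Put
$\alpha_i^\vee=2\alpha_i/(\alpha_i,\alpha_i)$ and
$q_i=q^{(\alpha_i,\alpha_i)/2}$.

The algebra $U$ has generators $e_i,f_i$ $(i\in I)$ and $k_\xi$
$(\xi\in\Lambda)$, subject to the usual Drinfeld-Jimbo relations. The
comultiplication is
\[
\Delta(k_\xi)=k_\xi\otimes k_\xi,\quad
\Delta(e_i)=e_i\otimes1+k_{\alpha_i}\otimes e_i,\quad
\Delta(f_i)=f_i\otimes k_{-\alpha_i}+1\otimes f_i,
\]
and the antipode satisfies $S^2(u)=k_{2\rho}^{-1}uk_{2\rho}$. We have the
triangular decomposition $U\simeq U^-\otimes U^0\otimes U^+$, and $U^-$ has no
zero divisors.

\subsection{Representations}

A vector has weight $\mu\in\Lambda$ if each $k_\xi$ multiplies it by
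$q^{(\xi,\mu)}$. Finite-dimensional $U$-modules are always assumed to be spanned
by such vectors. For $\mu\in\Lambda^+$ let $V(\mu)$ be the irreducible module
with highest weight vector $v_\mu$ of weight $\mu$. The following facts can be
found in \cite[Chapters 5 and 7]{Ja} and \cite{J:book}.

\begin{proposition}
\label{prop:rep}
\begin{itemize}
\item[\rm(i)]
Finite-dimensional modules are direct sums of the $V(\mu)$. We have
$\End_U(V(\mu))=\BF$, and Weyl's character formula holds for $V(\mu)$.
Consequently $V(\mu+\nu)$ occurs exactly once in $V(\nu)\otimes V(\mu)$, and for
finite-dimensional $V$ each irreducible summand of $V\otimes V(\mu)$ has the
form $V(\mu+\eta)$ with $\eta$ a weight of $V$.
\item[\rm(ii)]
On a given finite-dimensional subspace of $U^-$, the map
$y\mapsto yv_\mu\in V(\mu)$ is injective for large $\mu$.
\item[\rm(iii)]
An element of $U$ which kills every $V(\mu)$ is zero.
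\item[\rm(iv)]
There are weight vectors $y_a\in U^-$ and $x_a\in U^+$ $(a\geqq0)$ of opposite
weights, finitely many of each weight, with $y_0=x_0=1$ the only pair of weight
zero, which have the following property. For finite-dimensional $V,V'$ the
formula
\[
v\otimes v'\mapsto q^{-(\xi,\eta)}\sum_ay_av'\otimes x_av
\qquad(v\in V_\xi,\ v'\in V'_\eta)
\]
defines a $U$-linear map $V\otimes V'\to V'\otimes V$.
\end{itemize}
\end{proposition}

\subsection{Center}

Let $P=\bigoplus_{\xi\in\Lambda}\BF\e^\xi$ be the group algebra of $\Lambda$. We
regard its elements as functions on $\Lambda$ by
\[
\e^\xi(\mu)=q^{(\xi,\mu+\rho)}.
\]
By the linear independence of characters, an element of $P$ which vanishes for
large $\mu$ is zero. The action $w\e^\xi=\e^{w\xi}$ of $W$ satisfies
$(wp)(\mu)=p(w^{-1}\circ\mu)$. Let $Z$ be the algebra of $W$-invariants in the
subalgebra $\bigoplus_\xi\BF\e^{2\xi}$. Since the invariants of a finite group
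separate its orbits, $Z$ separates the orbits $W\circ\mu$ in $\Lambda$.

For the three parts of the next proposition see \cite[VI, \S3]{Bou}, \cite{St}
and \cite[7.1.17]{J:book} respectively.

\begin{proposition}
\label{prop:center}
\begin{itemize}
\item[\rm(i)]
$Z$ is the polynomial algebra on the orbit sums
$m_i=\sum_{\xi\in W\varpi_i}\e^{2\xi}$ $(i\in I)$.
\item[\rm(ii)]
$\bigoplus_\xi\BF\e^{2\xi}$, and hence $P$, is a free $Z$-module of finite rank.
\item[\rm(iii)]
There is an isomorphism $z\mapsto\hat z$ from $Z$ onto the center of $U$ such
that $\hat z$ acts by $z(\mu)$ on every highest weight module of highest weight
$\mu\in\Lambda$.
\end{itemize}
\end{proposition}

Thus $J_\lambda=\sum_{z\in Z}U(\hat z-z(\lambda))$. Put
$\Bd=\sum_{w\in W}\det(w)\e^{2w\rho}$. Weyl's formulas give, for
$\mu\in\Lambda^+$,
\begin{equation}
\label{eq:qdim}
\Bd(\mu)=\prod_{\alpha>0}
\bigl(q^{(\alpha,\mu+\rho)}-q^{-(\alpha,\mu+\rho)}\bigr)\ne0,
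\qquad
\tr(k_{2\rho}\,|\,V(\mu))=\frac{\Bd(\mu)}{\Bd(0)}.
\end{equation}

For $j\in I$ define a derivation $\theta_j$ of $P$ by
$\theta_j\e^\xi=\frac12(\xi,\alpha_j^\vee)\e^\xi$. It commutes with translations
of the variable $\mu$. We recall the classical formula
\begin{equation}
\label{eq:Jacobian}
\det(\theta_jm_i)_{i,j\in I}=\Bd.
\end{equation}
Indeed, the left side is $W$-anti-invariant, and it is the sum of $\e^{2\rho}$
and of multiples of $\e^{2(\rho-\gamma)}$ with $\gamma\in Q^+\setminus\{0\}$.
None of these weights $\rho-\gamma$ is strictly dominant, and
\eqref{eq:Jacobian} follows.

\section{Quantized flag manifolds}

\subsection{$q$-differential operators}
\label{subsec:D}

Let $v_\mu^*$ be the linear form on $V(\mu)$ which is $1$ at $v_\mu$ and
vanishes on the other weight spaces. The space $A(\mu)$ consists of the matrix
coefficients $u\mapsto\langle v_\mu^*,uv\rangle$ with $v\in V(\mu)$, and the
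product of $A$ is dual to $\Delta$. We identify $A(\mu)$ with $V(\mu)$. The form
$v_\mu^*\otimes v_\nu^*$ is the pull-back of $v_{\mu+\nu}^*$ under the
$U$-linear map $V(\mu)\otimes V(\nu)\to V(\mu+\nu)$ which sends
$v_\mu\otimes v_\nu$ to $v_{\mu+\nu}$. Hence this map is the product of $A$. In
particular,
\[
A(\mu)A(\nu)=A(\mu+\nu)\qquad(\mu,\nu\in\Lambda^+).
\]
For $\varphi\in A(\mu)_\xi$ and $\psi\in A(\nu)_\eta$ we have
\begin{equation}
\label{eq:comm}
\varphi\psi=q^{(\mu,\nu)-(\xi,\eta)}\sum_a(y_a\psi)(x_a\varphi).
\end{equation}
Indeed, by Proposition \ref{prop:rep} both sides define elements of the
one-dimensional space $\Hom_U(A(\mu)\otimes A(\nu),A(\mu+\nu))$, and both send
$v_\mu\otimes v_\nu$ to $v_{\mu+\nu}$.

The algebra $A$ is left and right noetherian \cite{J:emb}. This can also be read
off from \eqref{eq:comm}: weight bases of the $A(\varpi_i)$, each listed from
the lowest weight upwards, form a sequence of homogeneous generators in which
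every term is normal modulo its predecessors, so that \cite[Lemma 8.2]{ATV}
applies.

For $p\in P$ let $\sigma(p)$ act on $A(\mu)$ by $p(\mu)$. Then
$\sigma(\e^\xi)=q^{(\xi,\rho)}\sigma_\xi$. Hence, if
$M\in\Mod_{\Lambda,\lambda}(D)$, then $\sigma(p)$ acts on $M(\mu)$ by
$p(\lambda+\mu)$. Define an algebra homomorphism
\[
\pi:U\otimes P\to D(0),\qquad\pi(u\otimes p)=\partial_u\sigma(p).
\]

\begin{lemma}
\label{lem:D}
The map $\pi$ is surjective, and $D(\nu)=A(\nu)D(0)=D(0)A(\nu)$ for all $\nu$.
\end{lemma}

\begin{proof}
Let $D'$ be the image of $\pi$. For $\varphi\in A(\nu)$ we have
$\sigma_\xi\ell_\varphi=q^{(\xi,\nu)}\ell_\varphi\sigma_\xi$. Since the product
of $A$ is $U$-linear, we also have
\begin{equation}
\label{eq:smash}
\partial_u\ell_\varphi=\sum\ell_{u_{(0)}\varphi}\,\partial_{u_{(1)}},\qquad
\ell_\varphi\partial_u=\sum\partial_{u_{(1)}}\ell_{S^{-1}(u_{(0)})\varphi}.
\end{equation}
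So $A(\nu)D'=D'A(\nu)$, and $AD'$ is a subalgebra of $D$. By \eqref{eq:comm} it
contains $r_\psi=\sum_a\ell_{y_a\psi}\partial_{x_ak_{-\eta}}\sigma_\nu$ for
$\psi\in A(\nu)_\eta$, the sum being finite. Therefore $D=AD'$.
\end{proof}

\subsection{Operators of degree zero}

Let $\BK$ be an algebraic closure of $\BF$, and let $X$ be the torus of
$\BF$-algebra homomorphisms $P\to\BK$. Evaluation embeds $\Lambda$ in $X$, and
every translate of $\Lambda^+$ is Zariski dense. For $\chi\in X$ let $T(\chi)$
be the Verma module over $\BK\otimes U$ whose generator $1_\chi$ satisfies
$k_\xi1_\chi=q^{-(\xi,\rho)}\chi(\e^\xi)1_\chi$. We make it a
$(U\otimes P)$-module by letting $P$ act through $\chi$.

\begin{lemma}
\label{lem:density}
For $x\in U\otimes P$ the following conditions are equivalent.
\begin{itemize}
\item[\rm(a)] $\pi(x)=0$.
\item[\rm(b)] $\pi(x)$ kills $A(\mu)$ for large $\mu$.
\item[\rm(c)] $x$ kills $T(\chi)$ for all $\chi$ in a dense subset of $X$.
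\item[\rm(d)] $x$ kills $T(\chi)$ for all $\chi\in X$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $y\in U^-$. By the triangular decomposition there is $Y\in U^-\otimes P$
such that $xy1_\chi=Y(\chi)1_\chi$ for all $\chi$. Under (c), $Y$ vanishes on a
dense set. The same holds under (b), by Proposition \ref{prop:rep} (ii). In both
cases $Y=0$, which gives (d). Condition (d) implies (a) because
$\BK\otimes V(\mu)$ is a quotient of $T(\mu)$. The implications
(a)$\Rightarrow$(b) and (d)$\Rightarrow$(c) are trivial.
\end{proof}

The next proof adapts the usual argument, by Verma submodules, for the
invariance of the Harish-Chandra homomorphism.

\begin{proposition}
\label{prop:D0}
The ideal $\Ker(\pi)$ is generated by the elements $\hat z\otimes1-1\otimes z$
with $z\in Z$. In other words, $D(0)\simeq U\otimes_ZP$.
\end{proposition}

\begin{proof}
For $i\in I$ and $\varepsilon=\pm1$ define an involution $s=s_{i,\varepsilon}$
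of the algebra $P$ by
$s(\e^\xi)=\varepsilon^{(\xi,\alpha_i^\vee)}\e^{s_i\xi}$. These involutions
generate the finite group $\tilde W=W\ltimes\Hom(\Lambda,\{\pm1\})$, and
$P^{\tilde W}=Z$.

We claim that $\Ker(\pi)$ is stable under $1\otimes s$. Let $\chi\in X$ satisfy
$\chi(\e^{\alpha_i})=\varepsilon q_i^n$ for some integer $n>0$. Then
$k_{\alpha_i}1_\chi=\varepsilon q_i^{n-1}1_\chi$, so $f_i^n1_\chi$ is killed by
all $e_j$. Since $\chi(s\e^\xi)=q^{-n(\xi,\alpha_i)}\chi(\e^\xi)$, this vector
generates a $(\BK\otimes U)$-submodule isomorphic to $T(\chi s)$. If
$x\in\Ker(\pi)$, then $x$ kills $T(\chi)$, and therefore $(1\otimes s)x$ kills
$T(\chi s)$. The points $\chi s$ so obtained fill infinitely many disjoint
hypersurfaces of $X$, so they are dense. The claim follows from Lemma
\ref{lem:density}.

The elements $\hat z\otimes1-1\otimes z$ lie in $\Ker(\pi)$. Let $\{p_a\}$ be a
basis of $P$ over $Z$. It remains to show that
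$\sum_au_a\otimes p_a\in\Ker(\pi)$ forces all $u_a=0$. By the claim,
$\sum_au_a\otimes wp_a\in\Ker(\pi)$ for every $w\in\tilde W$. The fraction field
of $P$ is Galois over that of $Z$, with group $\tilde W$ and basis $\{p_a\}$, so
the determinant $h$ of the square matrix $(wp_a)$ is non-zero. By Cramer's rule
$u_a\otimes h\in\Ker(\pi)$. Thus $u_a$ kills $T(\chi)$ whenever $\chi(h)\ne0$.
Lemma \ref{lem:density} and Proposition \ref{prop:rep} (iii) give $u_a=0$.
\end{proof}

\subsection{Global section functors}
\label{subsec:Gamma}

Let $C$ be $A$ or $D$. For $\nu\in\Lambda^+$ put
$C_{\geqq\nu}=CA(\nu)=A(\nu)C$. The torsion elements of $M\in\Mod_\Lambda(C)$
form a graded submodule $\Tor(M)$. Torsion modules are closed under subquotients
and direct sums, and also under extensions because $\dim A(\nu)<\infty$. So the
theory of \cite[Chapter III]{G} applies, and the quotient functor $\omega^*$ on
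$\Mod_\Lambda(C)$ has a right adjoint $\omega_*$. The functor
$M\mapsto\hM=\omega_*\omega^*M$ is left exact and has the following standard
properties, in which homomorphisms preserve degrees.
\begin{itemize}
\item[(L1)]
$\Tor(\hM)=0$, and the kernel and cokernel of $M\to\hM$ are torsion.
\item[(L2)]
Every homomorphism $C_{\geqq\nu}\to\hM$ has the form $c\mapsto cx$ for a unique
$x\in\hM(0)$.
\item[(L3)]
$\hM(0)=\Hom(\omega^*C,\omega^*M)
=\varinjlim_\nu\Hom_C(C_{\geqq\nu},M/\Tor(M))$.
\end{itemize}
Here (L2) is the adjunction applied to $\omega^*C_{\geqq\nu}=\omega^*C$. Property
(L3) is the definition of morphisms in a quotient category, since a graded left
ideal of $C$ has torsion quotient exactly when it contains some $C_{\geqq\nu}$.

\begin{lemma}
\label{lem:compare}
For $M\in\Mod_\Lambda(D)$ the space $\hM(0)$ is the same whether it is formed
over $D$ or over $A$.
\end{lemma}

\begin{proof}
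By (L3) it suffices to show that
$\Hom_D(D_{\geqq\nu},N)=\Hom_A(A_{\geqq\nu},N)$ when $\Tor(N)=0$. This will
follow if the kernel of the multiplication $D\otimes_AA_{\geqq\nu}\to D$ is
torsion.

Let $E$ be the span of the $\partial_u\sigma_\xi$, where $u$ runs through a
finite-dimensional subcoalgebra of $U$ and $\xi$ through a finite set. By
\eqref{eq:smash}, $B=EA$ is a graded $A$-subbimodule of $D$, and $D$ is the
directed union of such $B$. So it is enough to treat the graded bimodule
\[
L=\Ker(B\otimes_AA_{\geqq\nu}\to B).
\]
As a right $A$-module, $B\otimes_AA_{\geqq\nu}$ is generated by
$E\otimes A(\nu)$. Since $A$ is noetherian, $L$ is finitely generated on the
right. Moreover $LA(\nu)=0$, because
$(\sum_jd_j\otimes a_j)\varphi=(\sum_jd_ja_j)\otimes\varphi$ for
$\varphi\in A(\nu)$. It follows that $L(\mu)=0$ for large $\mu$, and so $L$ is
torsion as a left module.
\end{proof}

From now on $\hM$ is formed over $D$. Let $M\in\Mod_{\Lambda,\lambda}(D)$ and
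$x\in\hM(\mu)$. Choose $\nu$ such that $A(\nu)x$ lies in the image of $M$. Then
$A(\nu)$ kills $(\sigma_\xi-q^{(\xi,\lambda+\mu)})x$, so this element is zero.
Hence $\hM\in\Mod_{\Lambda,\lambda}(D)$. In this way
\[
\Gamma_\lambda(\omega^*M)=\hM(0)
\]
becomes a $D_\lambda(0)$-module.

\section{Lowering operators}

In this section we fix $\lambda\in\Lambda$ with $\lambda+\rho\in\Lambda^+$, and
$\nu\in\Lambda^+$. Let $\Pi$ be the set of weights of $V(\nu)$, and put
$\Pi'=\Pi\setminus\{\nu\}$.

\subsection{Interpolation by central elements}

We regard elements of $Z\otimes P$ as functions on $\Lambda\times\Lambda$.

\begin{lemma}
\label{lem:interpolation}
There exist $\Phi,\Psi\in Z\otimes P$ and $b,g\in P$, with $b(\lambda)\ne0$,
such that for all $\mu\in\Lambda$ and $\eta\in\Pi'$ we have
\begin{gather}
\Phi(\mu,\mu+\eta)=0,\qquad\Phi(\mu,\mu+\nu)=b(\mu),
\label{eq:Phi}\\
\Psi(\mu+\eta,\mu)=0,\qquad\Psi(\mu+\nu,\mu)=g(\mu),
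\label{eq:Psi}\\
g(\mu)\,\Bd(\mu+\nu)=b(\mu)\,\Bd(\mu).
\label{eq:bg}
\end{gather}
\end{lemma}

\begin{proof}
For $\eta\in\Pi'$ we have $\nu-\eta\in Q^+\setminus\{0\}$. As $\lambda+\rho$ is
dominant, $\lambda+\rho+\nu-\eta$ is strictly longer than $\lambda+\rho$, and so
$\lambda+\nu-\eta\notin W\circ\lambda$. Hence the condition
$z(\lambda+\nu-\eta)=z(\lambda)$ defines a proper subspace of $\sum_i\BF m_i$.
Choose a basis $\{z_i\}_{i\in I}$ of $\sum_i\BF m_i$ outside these finitely many
subspaces, and put
\[
\Phi_i(\mu,\kappa)=\prod_{\eta\in\Pi'}\bigl(z_i(\kappa-\eta)-z_i(\mu)\bigr),
\qquad b_i(\mu)=\Phi_i(\mu,\mu+\nu).
\]
Then $\Phi=\prod_i\Phi_i$ and $b=\prod_ib_i$ satisfy \eqref{eq:Phi} and
$b(\lambda)\ne0$.

Next consider the full products
\[
F_i(\kappa,\mu)=\prod_{\eta\in\Pi}\bigl(z_i(\kappa-\eta)-z_i(\mu)\bigr).
\]
Since $z_i(w\circ\kappa-\eta)=z_i(\kappa-w^{-1}\eta)$ and $\Pi$ is $W$-stable,
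$F_i$ is invariant in the variable $\kappa$. Thus $F_i\in Z\otimes P$. Clearly
$F_i(\mu+\eta,\mu)=0$ for all $\eta\in\Pi$. Now $Z\otimes P$ is the polynomial
algebra over $1\otimes P$ in the elements
\[
h_j(\kappa,\mu)=z_j(\kappa)-z_j(\mu+\nu)\qquad(j\in I),
\]
and the constant term of $F_i$ is $F_i(\mu+\nu,\mu)=0$. So we can write
\begin{equation}
\label{eq:aij}
F_i=\sum_ja_{ij}h_j\qquad(a_{ij}\in Z\otimes P).
\end{equation}
Put $\Psi=\det(a_{ij})$ and $g(\mu)=\Psi(\mu+\nu,\mu)$.

By Cramer's rule $\Psi h_j$ lies in the ideal generated by the $F_i$. For
$\eta\in\Pi'$ we therefore have $\Psi(\mu+\eta,\mu)\,h_j(\mu+\eta,\mu)=0$ in the
domain $P$. The second factor is non-zero for some $j$, because $\mu+\eta$ and
$\mu+\nu$ are distinct dominant weights for large $\mu$. This proves
\eqref{eq:Psi}.

Finally, apply $\theta_k$ to \eqref{eq:aij} in the variable $\kappa$, and then
put $\kappa=\mu+\nu$. All $h_j$ vanish there, as does the factor of $F_i$ with
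$\eta=\nu$. We obtain
\[
b_i(\mu)\,(\theta_kz_i)(\mu)
=\sum_ja_{ij}(\mu+\nu,\mu)\,(\theta_kz_j)(\mu+\nu).
\]
By \eqref{eq:Jacobian}, $\det(\theta_kz_i)$ is a non-zero constant multiple of
$\Bd$. Taking determinants gives \eqref{eq:bg}.
\end{proof}

\subsection{The key identities}

Let $\varphi_1,\dots,\varphi_n$ be a basis of $A(\nu)$ consisting of weight
vectors, and define $t_j\in\BF^\times$ by $k_{2\rho}\varphi_j=t_j\varphi_j$. In
products of operators, $\varphi_j$ stands for $\ell_{\varphi_j}$. We take
$\Phi,\Psi,b,g$ as in Lemma \ref{lem:interpolation}, and define $g'\in P$ by
$g'(\mu+\nu)=g(\mu)$.

\begin{proposition}
\label{prop:key}
There exist $\delta_1,\dots,\delta_n\in\End_\BF(A)$ such that
\begin{gather}
\delta_jD(\nu)\subset D(0),\qquad D(\nu)\delta_j\subset D(0),
\label{eq:key1}\\
\sum_jt_j\delta_j\varphi_j=\sigma(b),\qquad
\sum_j\varphi_j\delta_j=\sigma(g').
\label{eq:key2}
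\end{gather}
\end{proposition}

\begin{proof}
For a finite-dimensional module $V'$, let $z\otimes p\in Z\otimes P$ act on
$V'\otimes A$ by $\Delta(\hat z)(1\otimes\sigma(p))$. Then every
$\Theta\in Z\otimes P$ acts by a matrix with entries in $D(0)$. On a summand
$V(\kappa)$ of $V'\otimes A(\mu)$ it acts by the scalar $\Theta(\kappa,\mu)$.

We apply this to $V=A(\nu)$ and to its dual $V^*$, on which $U$ acts by
$\langle uv^*,v\rangle=\langle v^*,S^{-1}(u)v\rangle$. Let $\{\varphi_j^*\}$ be
the dual basis. The element $\sum_j\varphi_j^*\otimes\varphi_j$ of
$V^*\otimes V$ is invariant. Since $S^{-1}(u)k_{2\rho}=k_{2\rho}S(u)$, so is the
linear form $v^*\otimes v\mapsto\langle v^*,k_{2\rho}v\rangle$.

Let $\mu\in\Lambda^+$ and let $m:V\otimes A(\mu)\to A(\mu+\nu)$ be the product.
There is a unique $U$-linear map $\iota:A(\mu+\nu)\to V\otimes A(\mu)$ with
$m\iota=g(\mu)\id$. Define $\delta_j$ on $A(\mu+\nu)$ by
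\[
\iota(a)=\sum_j\varphi_j\otimes\delta_j(a),
\]
and let $\delta_j=0$ on $A(\kappa)$ for $\kappa\notin\nu+\Lambda^+$. Combining
$m$ and $\iota$ with the two invariants above, we get $U$-linear maps
\begin{align*}
m'&:A(\mu)\to V^*\otimes A(\mu+\nu),
&m'(a)&=\sum_j\varphi_j^*\otimes\varphi_ja,\\
\iota'&:V^*\otimes A(\mu+\nu)\to A(\mu),
&\iota'(\varphi_j^*\otimes a)&=t_j\delta_j(a).
\end{align*}
The four assertions come from the four compositions $\iota m$, $\iota'm'$,
$m'\iota'$ and $m\iota$.

(a) The map $\iota m$ has the matrix $(\delta_j\varphi_k)$. It acts by $g(\mu)$
on the summand $V(\mu+\nu)$ of $V\otimes A(\mu)$, and by zero on the other
summands, which are of the form $V(\mu+\eta)$ with $\eta\in\Pi'$. By
\eqref{eq:Psi} it coincides with the action of $\Psi$, for every $\mu$. Hence
$\delta_j\varphi_k\in D(0)$, and $\delta_jD(\nu)\subset D(0)$ by Lemma
\ref{lem:D}.

(b) The map $\iota'm'=\sum_jt_j\delta_j\varphi_j$ is a $U$-endomorphism of
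$A(\mu)$, hence a scalar $c$. Computing the trace of $k_{2\rho}\iota m$ on
$V\otimes A(\mu)$ in two ways, we find
\[
g(\mu)\tr(k_{2\rho}\,|\,V(\mu+\nu))
=\sum_jt_j\tr(k_{2\rho}\delta_j\varphi_j\,|\,A(\mu))
=c\tr(k_{2\rho}\,|\,V(\mu)).
\]
By \eqref{eq:qdim} and \eqref{eq:bg} we get $c=b(\mu)$. This is the first
identity of \eqref{eq:key2}.

(c) The map $m'\iota'$ has the matrix $(t_k\varphi_j\delta_k)$. By duality
$V(\mu)$ occurs exactly once in $V^*\otimes A(\mu+\nu)$, and this summand is the
image of $m'\ne0$. By (b), $m'\iota'$ acts on it by $b(\mu)$. It acts by zero on
the other summands, which are of the form $V(\mu+\nu-\eta)$ with $\eta\in\Pi'$.
By \eqref{eq:Phi} it coincides with the action of $\Phi$. If
$\kappa\notin\nu+\Lambda^+$, then all summands of $V^*\otimes A(\kappa)$ are of
the form $V(\kappa-\eta)$ with $\eta\in\Pi'$, so $\Phi$ and
$(t_k\varphi_j\delta_k)$ both vanish there. Hence $\varphi_j\delta_k\in D(0)$,
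and $D(\nu)\delta_k\subset D(0)$ by Lemma \ref{lem:D}.

(d) By (c), the operator $\sum_j\varphi_j\delta_j-\sigma(g')$ lies in $D(0)$.
Since $m\iota=g(\mu)\id$, it kills $A(\mu+\nu)$ for all $\mu\in\Lambda^+$. It is
therefore zero by Lemma \ref{lem:density}.
\end{proof}

\subsection{Action on global sections}

For $\nu\ne0$ the operators $\delta_j$ need not lie in $D$. Nevertheless they
act on global sections.

\begin{lemma}
\label{lem:action}
For $M\in\Mod_{\Lambda,\lambda}(D)$ there are linear maps
$\delta_j:\hM(\nu)\to\hM(0)$, natural in $M$, such that for $x\in\hM(0)$,
$y\in\hM(\nu)$ and $d\in D(\nu)$ we have
\begin{gather}
\delta_j(dx)=(\delta_jd)x,
\label{eq:assoc}\\
b(\lambda)\,x=\sum_jt_j\,\delta_j(\varphi_jx),
\label{eq:down}\\
g(\lambda)\,y=\sum_j\varphi_j\,\delta_j(y).
\label{eq:up}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{eq:key1} we have $D_{\geqq\nu}\delta_j\subset D$. So
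$c\mapsto(c\delta_j)y$ is a homomorphism $D_{\geqq\nu}\to\hM$. By (L2) there is
a unique element $\delta_j(y)\in\hM(0)$ such that
\[
c\,\delta_j(y)=(c\delta_j)y\qquad(c\in D_{\geqq\nu}).
\]
The uniqueness gives linearity and naturality. It also gives \eqref{eq:assoc},
since both sides become $(c\delta_jd)x$ after multiplication by $c$. Now
\eqref{eq:down} and \eqref{eq:up} follow from \eqref{eq:key2}, because
$\sigma(b)$ acts on $\hM(0)$ by $b(\lambda)$ and $\sigma(g')$ acts on $\hM(\nu)$
by $g'(\lambda+\nu)=g(\lambda)$.
\end{proof}

\section{Beilinson-Bernstein correspondence}

\subsection{Proof of Theorem \ref{thm:main}}

Whenever a weight $\nu\in\Lambda^+$ has been chosen, $\varphi_j$, $t_j$,
$\delta_j$, $b$ and $g$ refer to the pair $(\lambda,\nu)$.

(i) It suffices to show that $M\mapsto\hM(0)$ is exact on
$\Mod_{\Lambda,\lambda}(D)$, and it is left exact. Let $f:M\to N$ be surjective,
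and let $x\in\hN(0)$. By (L1) there is $\nu$ such that $A(\nu)x$ lies in the
image of $N$. So $\varphi_jx=\hat f(y_j)$ for some $y_j\in\hM(\nu)$. By
\eqref{eq:down} and naturality,
\[
x=\hat f\Bigl(b(\lambda)^{-1}\sum_jt_j\,\delta_j(y_j)\Bigr).
\]

(ii) Let $\lambda\in\Lambda^+$ and suppose that $\hM(0)=0$. For any
$\nu\in\Lambda^+$ we have $g(\lambda)\ne0$ by \eqref{eq:qdim} and \eqref{eq:bg},
so \eqref{eq:up} gives $\hM(\nu)=0$. Hence $\hM$ is torsion, and $\omega^*M=0$.

(iii) The algebra $D_\lambda(0)$ is obtained from $D(0)$ by imposing
$\sigma(p)=p(\lambda)$ for $p\in P$. By Proposition \ref{prop:D0} it is
$U/\sum_{z\in Z}U(\hat z-z(\lambda))=U/J_\lambda$.

(iv) We prove a more general statement. Let $N$ be any $D_\lambda(0)$-module,
and put $M=D\otimes_{D(0)}N\in\Mod_{\Lambda,\lambda}(D)$. We claim that the map
\begin{equation}
\label{eq:unit}
N=M(0)\longrightarrow\hM(0)
\end{equation}
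is bijective. The case $N=D_\lambda(0)$, in which $M=D_\lambda$, is (iv).

Let $x$ lie in the kernel. By (L1) there is $\nu$ such that
$\varphi_j\otimes x=0$ in $M(\nu)=D(\nu)\otimes_{D(0)}N$ for all $j$. By
\eqref{eq:key1}, $d\otimes x'\mapsto(\delta_jd)x'$ is a well-defined map
$M(\nu)\to N$. Hence $(\delta_j\varphi_j)x=0$ for all $j$. Then $b(\lambda)x=0$
by \eqref{eq:key2}, and so $x=0$.

We may now regard $N$ as a $D(0)$-submodule of $\hM(0)$. Let $x\in\hM(0)$. By
(L1) there is $\nu$ such that every $\varphi_jx$ lies in the image $D(\nu)N$ of
$M(\nu)$. By \eqref{eq:assoc} and \eqref{eq:key1} we have
$\delta_j(\varphi_jx)\in N$. Therefore $x\in N$ by \eqref{eq:down}.
\hfill$\Box$

\begin{remark}
Proposition \ref{prop:D0} was used only for (iii). Lemma \ref{lem:density}
already shows that the kernel of $U\to D_\lambda(0)$, which contains
$J_\lambda$, kills $T(\lambda)$. So a reader who grants Joseph's annihilator
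theorem, as \cite{T} does, may omit Proposition \ref{prop:D0}.
\end{remark}

\subsection{Proofs of Corollary \ref{cor:main} and Theorem \ref{thm:tilde}}

Let $\lambda\in\Lambda^+$. For a module $N$ over $U/J_\lambda=D_\lambda(0)$ put
$\CL_\lambda(N)=\omega^*(D\otimes_{D(0)}N)$. The bijectivity of \eqref{eq:unit}
says that $\Gamma_\lambda\CL_\lambda$ is isomorphic to the identity functor. For
$M\in\Mod_{\Lambda,\lambda}(D)$, the action map $D\otimes_{D(0)}\hM(0)\to\hM$
gives a natural morphism
\[
\CL_\lambda\Gamma_\lambda(\omega^*M)\to\omega^*\hM\simeq\omega^*M.
\]
The action map is the identity in degree zero, so by \eqref{eq:unit} this
morphism is bijective on global sections. By Theorem \ref{thm:main} (i) its
kernel and cokernel are killed by $\Gamma_\lambda$, and by (ii) they are zero.
This proves Corollary \ref{cor:main}.

Finally, every $M\in\Mod_{\Lambda,\lambda}(\tD)$ restricts to an object of
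$\Mod_{\Lambda,\lambda}(D)$. Both its global sections and the property of being
torsion depend only on the underlying $A$-module. Hence Theorem \ref{thm:tilde}
follows from Theorem \ref{thm:main} (ii).
\hfill$\Box$

\end{document}
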